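\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,xspace}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\TL}{\textsc{Treelength}\xspace}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Computational Complexity of Treelength:\\ Planarity, Treewidth and Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TL problem asks whether a graph $G$ has a tree-decomposition in which any two
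vertices of a bag are at distance at most $\ell$ in $G$. The parameter was introduced by
Dourisboure and Gavoille [Discrete Math., 2007], and the problem is \NP-complete in
general. Its complexity on planar graphs has remained open, even for series-parallel
graphs, and the best known approximation ratio has remained~$3$.

We prove that \TL is \NP-complete on series-parallel graphs, and hence on planar graphs
and on graphs of treewidth~$2$. Fixing the length does not help: the problem is
\NP-complete for $\ell=21$ on planar graphs of bounded pathwidth and diameter, and for
$\ell=2$ on general graphs of bounded pathwidth and diameter. Thus \TL differs from the
many metric problems that become tractable when treewidth and diameter are both bounded.
Our reductions adapt the cherries, cables and distance modulators that Chakraborty,
Defrain, Foucaud, Mari and Tale designed for \textsc{Isometric Path Partition}.
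On the positive side, we give a cubic-time algorithm that finds a tree-decomposition of
length at most $2\ell-1$ in any graph of treelength $\ell$.

\medskip\noindent\textbf{Keywords:} treelength, planar graphs, series-parallel graphs,
treewidth, diameter, approximation algorithms.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the complexity of computing treelength, a parameter that measures how
close the shortest-path metric of a graph is to that of a tree.

\paragraph{Metric tree-decompositions.}
Treewidth asks for a tree-decomposition whose bags have few vertices. Dourisboure and
Gavoille~\cite{DG07} proposed to ask instead for bags of small diameter. The resulting
parameter, \emph{treelength}, equals $1$ on chordal graphs and $\lceil n/3\rceil$ on the
$n$-vertex cycle. Bounded treelength yields sparse additive spanners~\cite{DDGY07},
tree spanners of logarithmic stretch~\cite{DK14,BR20}, and parameterized algorithms for
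\textsc{Metric Dimension}~\cite{BFGR17}. It is also a basic notion of coarse graph theory,
where it characterizes the graphs that are quasi-isometric to trees~\cite{BS24,Dra25}.

\paragraph{Treewidth and diameter.}
Problems defined through distances are often hard on graphs of small treewidth. For
example, \textsc{Metric Dimension} is \NP-hard for constant treewidth~\cite{LP22}, even for
treewidth two~\cite{Ben26}, and \textsc{Isometric Path Partition} is \textsf{W}[1]-hard for
this parameter~\cite{CDFMT25}. Tractability usually returns when the diameter is bounded
too, because a vertex then has few possible vectors of distances to a bag. This is the
case for both of these problems~\cite{FGK+24,CDFMT25}; see also~\cite{COS26} for a logical
framework covering such results.

\paragraph{\TL.}
We study the following problem.

\defproblem{\TL}{A connected graph $G$ and an integer $\ell$.}{Does $G$ have a
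tree-decomposition in which any two vertices of a bag are at distance at most $\ell$ in $G$?}

Lokshtanov~\cite{Lok10} proved that \TL is \NP-complete for every fixed $\ell\ge2$, which
rules out approximation ratios below $3/2$ unless $\mathsf P=\NP$. Two basic questions
have been left open. The first is whether the ratio $3$ obtained in~\cite{DG07} can be
improved. The second is whether the problem is polynomial-time solvable on planar graphs.
It is on outerplanar graphs~\cite{DG07}, but Dissaux, Ducoffe, Nisse and
Nivelle~\cite{DDNN23} left the question open already for series-parallel graphs. We are
not aware of later progress on either question.

\paragraph{Our results.}
We write $\tl(G)$ for the treelength of $G$. We start by lowering the approximation ratio
from $3$ to $2$.

\begin{restatable}{theorem}{thmApprox}\label{thm:approx}
Given a connected graph $G$ on $n\ge2$ vertices, a tree-decomposition of $G$ of length at
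most $2\tl(G)-1$ can be computed in time $O(n^3)$.
\end{restatable}

Our main contribution is to settle the exact problem on planar graphs.

\begin{restatable}{theorem}{thmSP}\label{thm:sp}
\TL is \NP-complete on series-parallel graphs. In particular, it is \NP-complete on planar
graphs and on graphs of treewidth~$2$.
\end{restatable}

The treewidth bound is best possible, as the problem is trivial on trees. In
Theorem~\ref{thm:sp} the value of $\ell$ grows with the instance, and one could hope for an
efficient algorithm when $\ell$ is fixed. Indeed, planar graphs of treelength $\ell$ have
treewidth $O(\ell)$~\cite{DiG09,CDN16}, and only distances up to $\ell$ matter. We show that
the problem stays hard.

\begin{restatable}{theorem}{thmPlanar}\label{thm:planar}
Deciding whether $\tl(G)\le21$ is \NP-complete on planar graphs of pathwidth at most~$7$
and diameter at most~$84$.
\end{restatable}

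Hence, unless $\mathsf P=\NP$, treelength has no polynomial-time approximation scheme on
planar graphs, and no \textsf{XP} algorithm parameterized by $\ell$, pathwidth and diameter
together. Without planarity we reach the smallest possible value of $\ell$.

\begin{restatable}{theorem}{thmTwo}\label{thm:two}
Deciding whether $\tl(G)\le2$ is \NP-complete on graphs of pathwidth at most~$12$ and
diameter at most~$7$.
\end{restatable}

So the $3/2$ lower bound already holds for bounded pathwidth, and the guarantee of
Theorem~\ref{thm:approx} for graphs of treelength $2$ cannot be improved there.

The idea behind the three reductions comes from the work of Chakraborty, Defrain, Foucaud,
Mari and Tale~\cite{CDFMT25} on \textsc{Isometric Path Partition}. They build the
combinatorial structure of an instance first, and then tune its metric with vertices whose
place in a solution is known in advance, which they call \emph{cherries}. Their
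\emph{distance modulators}, derived from a gadget of Foucaud et al.~\cite{FGK+24}, use a
small separator to make two vertices far apart exactly when their labels match. Their left
and right \emph{cables} encode a number by two complementary lengths. In our setting the
role of a cherry is played by a vertex within distance $\ell$ of all others, since it can be
put in every bag. To keep the graph planar, we combine the other two gadgets: with
complementary lengths, a separator of size two is enough for a modulator.

\paragraph{Related works.}
The closest work is~\cite{DDNN23}. It determines the treelength of graphs made of
internally disjoint paths between two vertices, and gives for series-parallel graphs a
$3/2$-approximation and a polynomial-time test for treelength at most $2$. The related
parameter treebreadth is \NP-hard to compute in general, while planar graphs of treebreadth
$1$ can be recognized in polynomial time~\cite{DLN20}. Dourisboure and Gavoille conjectured
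that their \emph{disk-tree} heuristic has ratio $2$, which Yancey~\cite{Yan15} disproved.
Our algorithm also works from the top down, but adds a single vertex at each step. Its
analysis uses the Helly property of subtrees, which Dragan~\cite{Dra25} also used to relate
treelength to brambles.

Two further ingredients of our reductions are not new. Lokshtanov~\cite{Lok10} already
passed from weighted to unweighted treelength by replacing edges with pairs of paths, as we
do in Lemma~\ref{lem:bead}. Encoding common subsequences by paths that a decomposition must
traverse simultaneously goes back to Bodlaender, Fellows, Hallett, Wareham and
Warnow~\cite{BFHWW00}, who studied completion problems on colored graphs. There the
forbidden pairs are prescribed by the input, whereas we have to realize them by the metric
of a planar graph.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and two general lemmas.
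Theorem~\ref{thm:approx} is proved in Section~\ref{sec:approx}, Theorem~\ref{thm:sp} in
Section~\ref{sec:sp}, and Theorems~\ref{thm:planar} and~\ref{thm:two} in
Section~\ref{sec:fixed}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{weighted graph} has positive integer edge weights,
and an unweighted graph is one in which all weights are $1$. We write $d(u,v)$ for the
minimum weight of a $u$--$v$ path. The \emph{diameter} of a vertex set is the largest
distance between two of its vertices, measured in the whole graph. Once $\ell$ is fixed, we
call $u$ and $v$ \emph{close} if $d(u,v)\le\ell$, and \emph{far} otherwise. A vertex set is
\emph{connected} if it is nonempty and induces a connected subgraph. Two sets \emph{touch}
if they intersect or are joined by an edge. The set of vertices outside $C$ with a neighbor
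in $C$ is $N(C)$.

\begin{definition}
A \emph{tree-decomposition} of $G$ consists of a tree $T$ and a \emph{bag}
$X_t\subseteq V(G)$ for each node $t$, such that each edge has both ends in some bag, and
the nodes whose bags contain a given vertex form a nonempty subtree. Its \emph{width} is
$\max_t|X_t|-1$ and its \emph{length} is the largest diameter of a bag. The
\emph{treewidth} and the \emph{treelength} $\tl(G)$ are the minimum width and the minimum
length. The \emph{pathwidth} $\pw(G)$ is the minimum width when $T$ is a path.
\end{definition}

Contracting the edges of $T$ that join a bag to a superset of it leaves at most $|V(G)|$
bags, so \TL is in \NP. For $A\subseteq V(G)$, let $T_A$ be the set of nodes whose bags
meet $A$. We use the following standard facts; see~\cite[Chapter 12]{Die17}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:conn} If $A$ is connected, then $T_A$ is a subtree of $T$.
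\item\label{T:helly} Finitely many pairwise intersecting subtrees of $T$ have a common
node. In particular, if connected sets pairwise touch, then some bag meets them all.
\item\label{T:sep} Let $tt'$ be an edge of $T$. A path of $G$ that meets bags in both
components of $T-tt'$ contains a vertex of $X_t\cap X_{t'}$.
\end{enumerate}

Our reductions first produce weighted graphs. To remove the weights we cannot just subdivide
the edges, since a bag could then cut an edge in its middle. Instead, given a connected
weighted graph $W$, let $\widehat W$ be the unweighted graph obtained by replacing each edge
$xy$ of weight $\lambda$ with a \emph{bead}: two internally disjoint $x$--$y$ paths, a
\emph{short} one of length $\lambda$ and a \emph{long} one of length $2\lambda$. Distances
between vertices of $W$ are unchanged.

\begin{lemma}[Bead lemma]\label{lem:bead}
If all weights of $W$ are at most $\ell$, then $\tl(\widehat W)\le\ell$ if and only if
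$\tl(W)\le\ell$. Moreover, $\pw(\widehat W)\le\pw(W)+2$, and $\widehat W$ is planar if $W$ is.
\end{lemma}

\begin{proof}
Take a tree-decomposition of $W$ of length at most $\ell$. For each edge $xy$ of weight
$\lambda$, let $z$ be the middle vertex of its long path. The vertices $x,y,z$ split the
bead into three paths of length $\lambda$. Attach a bag $\{x,y,z\}$ to a bag containing $x$
and $y$, and attach to this new bag the vertex sets of the three paths. The result is a
tree-decomposition of $\widehat W$, and the new bags have diameter at most $\lambda\le\ell$.

Conversely, take a tree-decomposition of $\widehat W$ of length at most $\ell$, and remove
the inner vertices of the short paths from all bags. Let $\pi$ fix the vertices of $W$ and
map each inner vertex of a long path to the nearer end of that path, ties being broken
arbitrarily. Each set $\pi^{-1}(x)$ is connected, and $\pi^{-1}(x)$ touches $\pi^{-1}(y)$
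whenever $xy\in E(W)$. By~\ref{T:conn} and~\ref{T:helly}, the images of the bags under $\pi$
form a tree-decomposition of $W$.

To bound its length, let $u$ be an inner vertex of the long path of an edge $xy$ of weight
$\lambda$, with $\pi(u)=x$, and let $v$ be any vertex that is not an inner vertex of this
path. A shortest $u$--$v$ path either runs along the long path to $x$, or runs along it to
$y$, which takes at least $\lambda\ge d(x,y)$ steps. In both cases $d(u,v)\ge d(x,v)$. Now
let $u,v$ lie in a common bag. If they are inner vertices of the same long path, then
$\pi(u)$ and $\pi(v)$ are equal or adjacent in $W$, hence close. Otherwise, applying the
above inequality at most twice gives $d(\pi(u),\pi(v))\le d(\pi(u),v)\le d(u,v)\le\ell$.

Planarity is clearly preserved. For the pathwidth, choose for each edge $xy$ a bag $X$
containing $x$ and $y$ in a path-decomposition of $W$. After $X$, insert the bags
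$X\cup e$, where $e$ runs through the edges of the short path and then of the long path.
\end{proof}

The next observation is our counterpart of the Cherry lemma of~\cite{CDFMT25}. It says that
certain vertices affect the problem only through the distances they create.

\begin{lemma}[Hub lemma]\label{lem:hub}
Let $K$ be a set of vertices of a weighted graph $W$, each of which is close to every
vertex of $W$. Then $\tl(W)\le\ell$ if and only if $W-K$ has a tree-decomposition in which
the vertices of each bag are pairwise close in $W$.
\end{lemma}

\begin{proof}
Remove $K$ from every bag in one direction, and add it to every bag in the other.
\end{proof}

\section{An Approximation Algorithm}\label{sec:approx}

In this section $G$ is unweighted and connected, and $\ell=\tl(G)\ge1$. We build a
decomposition greedily. The point is that a separator of diameter at most $2\ell-1$ can
always be extended, however it was obtained.

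\subsection{Extending a Separator}

\begin{lemma}\label{lem:extend}
Let $C$ be a connected set such that $N(C)$ has diameter at most $2\ell-1$. Then some
$x\in C$ satisfies $d(x,u)\le2\ell-1$ for every $u\in N(C)$.
\end{lemma}

\begin{proof}
For $u\in N(C)$, let $B_u$ be the set of vertices at distance at most $\ell-1$ from $u$.
This set is connected and touches $C$. Any two sets $B_u,B_v$ touch, since
$d(u,v)\le2(\ell-1)+1$. By~\ref{T:helly}, a tree-decomposition of length $\ell$ has a bag
$X$ that meets $C$ and every $B_u$. Let $x\in X\cap C$. For $u\in N(C)$ and $y\in X\cap B_u$,
we get $d(x,u)\le d(x,y)+d(y,u)\le\ell+(\ell-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

The algorithm computes all distances, and calls the following procedure on $C=V(G)$.

\begin{enumerate}
\item Choose $x\in C$ minimizing $\max_{u\in N(C)}d(x,u)$. If $N(C)=\emptyset$, choose any
$x\in C$.
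\item Create a node with bag $N(C)\cup\{x\}$.
\item Call the procedure on each component $C'$ of $G[C]-x$, and make the root of the
resulting tree a child of this node.
\end{enumerate}

We show by induction on $|C|$ that the call on $C$ returns a tree-decomposition of
$G[C\cup N(C)]$ whose root bag contains $N(C)$. Each component $C'$ satisfies
$N(C')\subseteq N(C)\cup\{x\}$. An edge of $G[C\cup N(C)]$ therefore either lies in the new
bag, or has an end in some $C'$ and is covered below the corresponding child. A vertex of
$C'$ appears only below that child. A vertex of the new bag that appears below that child
belongs to $N(C')$, and so it appears in the bag of the child itself. This proves the claim.

If $N(C)$ has diameter at most $2\ell-1$, then so does $N(C)\cup\{x\}$, by
Lemma~\ref{lem:extend} and the choice of $x$, and hence so does every $N(C')$. As
$N(V(G))=\emptyset$, all bags have diameter at most $2\ell-1$. Each vertex is chosen exactly
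once, so there are $n$ calls, each taking time $O(n^2)$. Note that the algorithm does not
need to know $\ell$. We have proved the following.

\thmApprox*

\section{Hardness with Respect to Treewidth}\label{sec:sp}

We prove Theorem~\ref{thm:sp} by a reduction from \textsc{3-SAT}, which is \NP-complete
when each clause has exactly three distinct literals~\cite{GJ79}.

\subsection{Overview of the Reduction}

We take two \emph{poles} at distance $\ell+1$ and join them by one \emph{cable} for each
clause. Some bag must separate the poles, and so it selects a literal on every cable. A
literal is encoded by its two distances to the poles, which sum to $\ell+1$. The poles then
form a distance modulator: two vertices on different cables are far exactly when their
distances are swapped, and we arrange for this to mean that their literals are opposite.

\subsection{Reduction}

Let $\varphi$ be a formula with variables $x_1,\dots,x_n$ and at least one clause. Set
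\[
M=2n+2,\qquad \ell=M-1,\qquad a(x_i)=n+1+i,\qquad a(\neg x_i)=n+1-i .
\]
Distinct literals receive distinct values in $\{1,\dots,M-1\}$, and two literals are
opposite if and only if their values sum to $M$.

The weighted graph $W$ has two poles $p$ and $q$. For each clause, whose literals have
values $a_1<a_2<a_3$, it has a cable $(p,v_1,v_2,v_3,q)$ with three new vertices and with
edge weights
\[
a_1,\qquad a_2-a_1,\qquad a_3-a_2,\qquad M-a_3 .
\]
The vertex $v_i$ represents the literal of value $a_i$, and we write $a(v_i)=a_i$. The
reduction returns $(\widehat W,\ell)$. All weights are at most $\ell=2n+1$, so it runs in
polynomial time.

\subsection{Properties}

\begin{claim}\label{cl:sp}
The poles are far from each other and close to all other vertices of $W$. Inner vertices
of different cables are far if and only if they represent opposite literals.
\end{claim}

\begin{proof}
Every cable has weight $M$, so $d(p,q)=M$. An inner vertex $u$ satisfies $d(p,u)=a(u)$ and
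$d(q,u)=M-a(u)$, and both are at most $\ell$. A path between inner vertices $u,v$ of
different cables contains a pole. Hence
\[
d(u,v)=\min\{a(u)+a(v),\ 2M-a(u)-a(v)\}=M-|a(u)+a(v)-M| ,
\]
which exceeds $\ell$ exactly when $a(u)+a(v)=M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sp}}

\begin{lemma}\label{lem:sp-forward}
If $\varphi$ is satisfiable, then $\tl(W)\le\ell$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and let $S$ consist of one vertex representing a true literal
from each cable. Create two adjacent bags $S\cup\{p\}$ and $S\cup\{q\}$. They have diameter
at most $\ell$ by Claim~\ref{cl:sp}. The vertex of $S$ on a cable splits it into two
subpaths, each of weight at most $\ell$. Attach the vertex set of the subpath containing $p$
to the first bag, and that of the subpath containing $q$ to the second. This gives a
tree-decomposition of length at most $\ell$.
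\end{proof}

\begin{lemma}\label{lem:sp-backward}
If $\tl(W)\le\ell$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
In a tree-decomposition of length at most $\ell$, the subtrees $T_{\{p\}}$ and $T_{\{q\}}$
are disjoint. Let $tt'$ be an edge of $T$ separating them. The set $X_t\cap X_{t'}$ contains
neither pole, and it meets every cable by~\ref{T:sep}. Pick one of its vertices on each
cable. These vertices are pairwise close, so no two of their literals are opposite by
Claim~\ref{cl:sp}. Setting all these literals to true satisfies $\varphi$.
\end{proof}

Each bead is a parallel composition of two paths, each cable becomes a series composition
of four beads, and $\widehat W$ is the parallel composition of these graphs. So $\widehat W$
is series-parallel. Lemmas~\ref{lem:bead}, \ref{lem:sp-forward} and~\ref{lem:sp-backward}
now give the theorem.

\thmSP*

\section{Hardness with Respect to Pathwidth and Diameter}\label{sec:fixed}

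We now prove Theorems~\ref{thm:planar} and~\ref{thm:two}. We reduce from the following
problem, which Maier~\cite{Mai78} proved \NP-complete.

\defproblem{\textsc{Binary Longest Common Subsequence}}{Strings
$w_1,\dots,w_m\in\{0,1\}^*$ and an integer $k$.}{Is some string of length $k$ a subsequence
of every $w_j$?}

We may assume that $m\ge1$ and that $1\le k\le|w_j|$ for all $j$.

\subsection{Overview of the Reduction}

When $\ell$ is fixed, there are only boundedly many vectors of distances to a separator of
bounded size, so they can no longer name the variables of a formula. We use the
\emph{order} in which vertices appear in the decomposition instead.

The \emph{core} of the instance consists of parallel paths between two poles: one
\emph{tape} for each string, and one \emph{clock}. Going from a bag that contains one pole
to a bag that contains the other, a decomposition has to advance along all these paths. The
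clock cannot be shortcut, and it passes through \emph{checkpoints} of two alternating kinds.
At a \emph{read} checkpoint every tape must be at a letter, and these letters must agree.
At a \emph{skip} checkpoint every tape must be between letters. The letters seen at the $k$
read checkpoints thus form a common subsequence.

All these requirements say that certain pairs of core vertices are far. We enforce them by
adding \emph{hubs}, which shape the metric and which Lemma~\ref{lem:hub} lets us ignore
otherwise. The two theorems use the same core and different hubs.

\subsection{Reduction}

\subsubsection{The Core}

The core consists of two poles $p,q$ and internally disjoint $p$--$q$ paths
$Z_0,Z_1,\dots,Z_m$. All its edges have weight $\ell$.

\begin{itemize}
\item For $1\le j\le m$, the tape $Z_j$ has $2|w_j|+1$ inner vertices. Starting from $p$,
those in odd positions are \emph{blanks}. The one in position $2r$ is a \emph{letter vertex}
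and carries the $r$th letter of $w_j$.
\item The clock is $Z_0=(c_0,c_1,\dots,c_N)$, where $c_0=p$, $c_N=q$ and $N=4k+10$. Its
checkpoints are the vertices $g_i=c_{2i+6}$ for $0\le i\le2k$. We call $g_i$ a skip
checkpoint if $i$ is even, and a read checkpoint if $i$ is odd.
\end{itemize}

\begin{definition}\label{def:mod}
An \emph{$\ell$-modulation} of the core is a weighted graph $W$ with all weights at most
$\ell$, obtained from the core by adding a set $K$ of hubs and edges incident with them,
such that the following hold.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M:hub} Every hub is close to every vertex.
\item\label{M:clock} For $0\le i\le N-2$, the vertices $c_i$ and $c_{i+2}$ are far.
\item\label{M:blank} A blank is far from every read checkpoint, and close to every other
vertex of the core.
\item\label{M:letter} A letter vertex is far from every skip checkpoint and from every
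vertex of another tape carrying the opposite letter. It is close to every read checkpoint,
every $c_i$ with $i$ odd, and every vertex carrying the same letter.
\end{enumerate}
\end{definition}

\subsubsection{A Modulator for Length Two}

Let $\ell=2$. In this case we use a central clique, as in the modulators of~\cite{CDFMT25}.
The graph $W_2$ is obtained from the core by adding a clique on seven hubs
$s,r_0,r_1,h^1_0,h^1_1,h^3_0,h^3_1$, and joining core vertices to hubs as in
Table~\ref{tab:two}. All new edges have weight $1$.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
core vertex & adjacent hubs\\
\midrule
blank & $s,\ h^1_0,\ h^1_1,\ h^3_0,\ h^3_1$\\
letter vertex carrying $\sigma\in\{0,1\}$ & $r_\sigma,\ h^1_\sigma,\ h^3_\sigma$\\
$c_i$ with $i\equiv1\pmod4$ & $h^1_0,\ h^1_1$\\
$c_i$ with $i\equiv3\pmod4$ & $h^3_0,\ h^3_1$\\
$c_i$ with $i\equiv2\pmod4$, including all skip checkpoints & $s$\\
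read checkpoint & $r_0,\ r_1$\\
$c_0$, $c_4$ and $c_{N-2}$ & $h^1_0$\\
\bottomrule
\end{tabular}
\caption{The edges between the core and the hubs in $W_2$.}\label{tab:two}
\end{table}

\subsubsection{A Planar Modulator}

Let $\ell=21$. In a planar graph, three hubs cannot all be attached to three tapes. We
therefore give each path two private hubs, so that different paths communicate only through
the poles, as in Section~\ref{sec:sp}.

For $0\le j\le m$, add two hubs $p_j$ and $q_j$. \emph{Branch $j$} consists of $p_j$, $q_j$
and the inner vertices of $Z_j$. Table~\ref{tab:planar} assigns to each vertex $v$ of a
branch a \emph{profile} $(a(v),b(v))$. The poles $p$ and $q$ get the profiles $(0,22)$ and
$(22,0)$. The graph $W_{21}$ is obtained by adding, for each $j$:
\begin{itemize}
\item an edge $pp_j$ of weight $a(p_j)$ and an edge $qq_j$ of weight $b(q_j)$;
\item for each inner vertex $z$ of $Z_j$, an edge $zp_j$ of weight $a(z)-a(p_j)$ and an edge
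$zq_j$ of weight $b(z)-b(q_j)$.
\end{itemize}
All these weights lie between $1$ and $21$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc@{\qquad\qquad}lccc}
\toprule
branch $j\ge1$ & $a$ & $b$ & $I$ & branch $0$ & $a$ & $b$ & $I$\\
\midrule
$p_j$ & 3 & 19 & $\{19\}$ & $p_0$ & 1 & 21 & $\{21\}$\\
letter $1$ & 9 & 13 & $\{13\}$ & $q_0$ & 21 & 1 & $\{1\}$\\
letter $0$ & 13 & 9 & $\{9\}$ & $c_i$, $i$ odd & 12 & 12 & $[10,12]$\\
blank & 14 & 8 & $\{8\}$ & read checkpoint & 8 & 14 & $\{14\}$\\
$q_j$ & 15 & 7 & $\{7\}$ & skip checkpoint & 18 & 13 & $[4,13]$\\
 & & & & $c_2$ & 22 & 2 & $[0,2]$\\
 & & & & $c_4$, $c_{N-2}$ & 6 & 22 & $[16,22]$\\
\bottomrule
\end{tabular}
\caption{The profiles in $W_{21}$, and the intervals $I(v)=[22-a(v),\,b(v)]$.}
\label{tab:planar}
\end{table}

\subsection{Properties}

We first check that both graphs are modulations.

\begin{lemma}\label{lem:W2}
The graph $W_2$ is a $2$-modulation of the core. It has pathwidth at most $10$ and diameter
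at most $3$.
\end{lemma}

\begin{proof}
The hubs form a clique and every core vertex is adjacent to a hub. This gives~\ref{M:hub}
and the bound on the diameter. Core edges have weight $2$, so two non-adjacent core vertices
are close if and only if they have a common neighbor among the hubs. None of the pairs that
must be far is an edge. Conditions~\ref{M:blank} and~\ref{M:letter} can now be read from
Table~\ref{tab:two}. For~\ref{M:clock}, if $i$ is odd, then $c_i$ and $c_{i+2}$ have the
disjoint hub sets $\{h^1_0,h^1_1\}$ and $\{h^3_0,h^3_1\}$. If $i$ is even, then one of them
has $s$ as its only hub, and the other is not adjacent to $s$. Finally, deleting the seven
hubs and the two poles leaves disjoint paths, so $\pw(W_2)\le10$.
\end{proof}

\begin{claim}\label{cl:profile}
In $W_{21}$, every vertex $v$ satisfies $d(p,v)=a(v)$ and $d(q,v)=b(v)$.
\end{claim}

\begin{proof}
We start with the upper bounds. For an inner vertex $z$ of $Z_j$, the paths $(p,p_j,z)$ and
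$(q,q_j,z)$ have weights $a(z)$ and $b(z)$. Each $Z_j$ has an inner vertex $z$ with
$a(z)+b(z)=22$, namely a blank or a read checkpoint. Then $(p,p_j,z,q_j,q)$ has weight $22$,
and its subpaths give the upper bounds for the hubs and the poles, all of which satisfy
$a+b=22$.

For the lower bounds, it suffices to show that along every edge, $a$ and $b$ change by at
most its weight. Both functions take values in $[0,22]$, the value $0$ is taken only at a
pole, and the core neighbors of the poles have both values in $[8,14]$. This handles the
core edges, which have weight $21$. If both ends of a hub edge satisfy $a+b=22$, then $a$
and $b$ both change by exactly its weight. The remaining edges join an inner vertex $z$ of
the clock to $p_0$ or $q_0$. On $zp_0$ the function $a$ changes by exactly the weight, and
so does $b$ on $zq_0$. It remains to see that
\[
|b(z)-21|\le a(z)-1\qquad\text{and}\qquad|a(z)-21|\le b(z)-1 .
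\]
These follow from $a(z),b(z)\le22$, $a(z),b(z)\ge2$ and $a(z)+b(z)\ge22$, which hold for all
inner vertices of the clock.
\end{proof}

\begin{claim}\label{cl:cross}
Let $v$ belong to a branch $j\ge1$ and let $u$ belong to another branch. Then $u$ and $v$
are far if and only if $a(v)\in I(u)$.
\end{claim}

\begin{proof}
Every $u$--$v$ path contains a pole, so $d(u,v)=\min\{a(u)+a(v),\,b(u)+b(v)\}$ by
Claim~\ref{cl:profile}. As $b(v)=22-a(v)$, both sums are at least $22$ if and only if
$22-a(u)\le a(v)\le b(u)$.
\end{proof}

\begin{lemma}\label{lem:W21}
The graph $W_{21}$ is a $21$-modulation of the core. It is planar, and has pathwidth at
most $5$ and diameter at most $42$.
\end{lemma}

\begin{proof}
In the branches $j\ge1$, the function $a$ takes the values $3,9,13,14,15$. Comparing them
with the intervals in Table~\ref{tab:planar}, Claim~\ref{cl:cross} shows that the far pairs
of vertices from different branches are exactly the following: two opposite letters, a blank
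and a read checkpoint, or a letter vertex and a skip checkpoint.

Within a branch $j\ge1$ all pairs are close. Indeed, each inner vertex of $Z_j$ is within
distance $11$ of $p_j$ and $6$ of $q_j$. Within branch $0$, both hubs are adjacent to all
inner vertices of the clock, and a path through a read checkpoint gives $d(p_0,q_0)\le20$.
By Claim~\ref{cl:profile}, both poles are close to all hubs and all blanks. This
proves~\ref{M:hub}, \ref{M:blank} and~\ref{M:letter}. The bound on the diameter follows
from~\ref{M:hub}.

We turn to~\ref{M:clock}. We have $d(c_0,c_2)=a(c_2)=22$ and
$d(c_{N-2},c_N)=b(c_{N-2})=22$. Now let $u=c_i$ and $v=c_{i+2}$ be inner vertices, and
suppose that some $u$--$v$ path has weight at most $21$. It has at least two edges, so it
uses no core edge, and hence it passes through $p_0$ or $q_0$. By Claim~\ref{cl:profile} and
the triangle inequality, $d(p_0,z)\ge a(z)-1$ and $d(q_0,z)\ge b(z)-1$ for every vertex $z$.
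Hence $a(u)+a(v)\le23$ or $b(u)+b(v)\le23$. But these two sums are
\begin{itemize}[nosep]
\item $24$ and $24$ if $i$ is odd;
\item $28$ and $24$ for the pair $c_2,c_4$;
\item $24$ and $35$ for the pairs $c_4,g_0$ and $g_{2k},c_{N-2}$;
\item $26$ and $27$ for two consecutive checkpoints.
\end{itemize}
This contradiction proves~\ref{M:clock}.

To draw branch $j$, put the inner vertices of $Z_j$ on a horizontal segment, with $p_j$
above it and $q_j$ below it. Put $p$ above $p_j$ and $q$ below $q_j$. Route the first edge of
$Z_j$ on the left and its last edge on the right. This is a plane drawing with both poles on
the outer face, so the drawings of all branches can be placed side by side and glued at the
poles. Finally, list the sets $\{p,q,p_j,q_j\}\cup e$, where $e$ runs through the edges of
$Z_0$, then of $Z_1$, and so on. They form a path-decomposition of width at most $5$.
\end{proof}

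The last property explains why the clock cannot be shortcut.

\begin{lemma}[Clock lemma]\label{lem:clock}
Let $(c_0,\dots,c_N)$ be a path in a graph, and consider a tree-decomposition in which no
bag contains both $c_i$ and $c_{i+2}$, for any $i$. Let $\Pi$ be a path of $T$ from a node
whose bag contains $c_0$ to a node whose bag contains $c_N$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item no bag contains both $c_i$ and $c_j$ when $j\ge i+2$;
\item there are nodes $t_1,\dots,t_N$, appearing in this order on $\Pi$ and not necessarily
distinct, such that $c_i\in X_{t_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a counterexample with $j-i$ minimum. The connected sets $\{c_i\}$, $\{c_j\}$
and $\{c_{i+1},\dots,c_{j-1}\}$ give three pairwise intersecting subtrees of $T$.
By~\ref{T:helly}, some bag contains $c_i$, $c_j$ and a vertex $c_h$ with $i<h<j$. By
minimality, $h=i+1$ and $j=h+1$, contrary to the assumption.

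For (ii), let $A_i=\{c_0,\dots,c_{i-1}\}$ and $B_i=\{c_i,\dots,c_N\}$, and let $t_i$ be the
first node of $\Pi$ in $T_{B_i}$. Since $B_1\supseteq B_2\supseteq\cdots$, these nodes appear
in order. The subtrees $\Pi$, $T_{A_i}$ and $T_{B_i}$ pairwise intersect, so they have a
common node $t$, which does not precede $t_i$ on $\Pi$. The subtree $T_{A_i}$ contains $t$
and the first node of $\Pi$, so it contains $t_i$. Thus $X_{t_i}$ meets both $A_i$ and $B_i$,
and (i) forces it to contain $c_{i-1}$ and $c_i$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:planar} and~\ref{thm:two}}

In the next two lemmas, $W$ is any $\ell$-modulation of the core.

\begin{lemma}\label{lem:lcs-backward}
If $\tl(W)\le\ell$, then $w_1,\dots,w_m$ have a common subsequence of length $k$.
\end{lemma}

\begin{proof}
Take a tree-decomposition of length at most $\ell$, and a path $\Pi$ of $T$ from a node
whose bag contains $p$ to a node whose bag contains $q$. By~\ref{M:clock},
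Lemma~\ref{lem:clock} applies to the clock. It gives bags $Y_0,\dots,Y_{2k}$, in this order
along $\Pi$, such that $g_i\in Y_i$ and no $Y_i$ contains a pole.

Fix a tape $Z_j$, oriented from $p$ to $q$. It meets the first and the last bag of $\Pi$, so
by~\ref{T:conn} it meets every $Y_i$. Let $y^j_i$ be its last vertex in $Y_i$, which is an
inner vertex. For $i<2k$, the subpath of $Z_j$ from $y^j_i$ to $q$ meets $Y_i$ and the last
bag of $\Pi$, so it meets $Y_{i+1}$. Hence $y^j_{i+1}$ does not precede $y^j_i$.

Since $y^j_i$ is close to $g_i$, conditions~\ref{M:blank} and~\ref{M:letter} show that it is
a blank when $i$ is even and a letter vertex when $i$ is odd. In particular
$y^j_i\ne y^j_{i+1}$. So $y^j_1,y^j_3,\dots,y^j_{2k-1}$ are distinct letter vertices
appearing in this order, and they spell a subsequence of $w_j$ of length $k$. For each odd
$i$, the vertices $y^1_i,\dots,y^m_i$ lie in a common bag, so they carry the same letter
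by~\ref{M:letter}. The subsequence is therefore the same for all $j$.
\end{proof}

\begin{lemma}\label{lem:lcs-forward}
If $w_1,\dots,w_m$ have a common subsequence of length $k$, then $\tl(W)\le\ell$.
\end{lemma}

\begin{proof}
By~\ref{M:hub} and Lemma~\ref{lem:hub}, it suffices to decompose the core into bags whose
vertices are pairwise close in $W$.

On each tape $Z_j$, choose letter vertices $y^j_1,y^j_3,\dots,y^j_{2k-1}$ that spell the
common subsequence in this order. Let $y^j_0$ be the first blank and $y^j_{2k}$ the last
blank of the tape. For $1\le r<k$, let $y^j_{2r}$ be the blank that follows $y^j_{2r-1}$.
Put $R_i=\{y^1_i,\dots,y^m_i\}$. This set consists of blanks when $i$ is even, and of
vertices carrying one and the same letter when $i$ is odd.

We first build a path of bags. Assign each edge of the clock to a checkpoint: an edge
incident with $g_i$ is assigned to $g_i$, the other edges before $g_0$ are assigned to $g_0$,
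and the other edges after $g_{2k}$ are assigned to $g_{2k}$. Following the order of the
clock, create the bag $e\cup R_i$ for each edge $e$ assigned to $g_i$. For $0\le i<2k$,
insert the bag
\[
D_i=\{c_{2i+7}\}\cup R_i\cup R_{i+1}
\]
between the bags of the edges $g_ic_{2i+7}$ and $c_{2i+7}g_{i+1}$.

We then cover the tapes. For each $j\ge1$ and $0\le i<2k$, let $Q$ be the subpath of $Z_j$
from $y^j_i$ to $y^j_{i+1}$. Attach to $D_i$ a bag consisting of the two ends of $Q$ and all
its blanks. For each letter vertex in the interior of $Q$, attach to this last bag a leaf
bag consisting of that vertex and its two neighbors on $Q$.

Every edge of the clock and of each $Q$ lies in a bag. The edges $py^j_0$ and $y^j_{2k}q$
lie in the first and the last bag of the path. The bags containing a clock vertex are
consecutive on the path. So are the bags of the path containing $R_i$, and these include
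$D_{i-1}$ and $D_i$ whenever they exist. Every other vertex is interior to a single $Q$. It
occurs either in one leaf bag only, or in the bag created for $Q$ and in leaf bags attached
to it. We thus have a tree-decomposition of the core.

It remains to check distances. Two clock vertices in a common bag are adjacent, hence close.
No bag contains both a blank and a read checkpoint, so~\ref{M:blank} handles all pairs
involving a blank. All letter vertices in a bag carry the same letter, and a clock vertex
that shares a bag with them is a read checkpoint or has odd index. So~\ref{M:letter} handles
the remaining pairs.
\end{proof}

The graphs $\widehat W_{21}$ and $\widehat W_2$ can be built in polynomial time. By
Lemmas~\ref{lem:bead} and~\ref{lem:W2}--\ref{lem:lcs-forward}, for $\ell\in\{2,21\}$ we have
$\tl(\widehat W_\ell)\le\ell$ if and only if the strings have a common subsequence of length
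$k$. Passing from $W_\ell$ to $\widehat W_\ell$ preserves planarity and increases the
pathwidth by at most $2$. It increases the diameter by at most $2\ell$, because every vertex
of a bead is within distance $\ell$ of one of its ends. With the bounds of
Lemmas~\ref{lem:W21} and~\ref{lem:W2}, we obtain both theorems.

\thmPlanar*
\thmTwo*

\section{Conclusion}\label{sec:conclusion}

We showed that computing treelength is \NP-hard on series-parallel graphs, and that on planar
graphs it stays \NP-hard when the length, the pathwidth and the diameter are all bounded by
constants. We also improved the approximation ratio on general graphs from $3$ to $2$.

Three questions remain. First, we did not close the gap between the ratio $2$ and the lower
bound $3/2$. Second, we did not optimize the value $21$ in Theorem~\ref{thm:planar}, and we
do not know whether planar graphs of treelength $2$ can be recognized in polynomial time.
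Third, our reduction for series-parallel graphs needs unbounded $\ell$, while the graphs in
Theorem~\ref{thm:planar} are not series-parallel. Is \TL polynomial-time solvable on
series-parallel graphs for every fixed $\ell$, as it is for $\ell=2$~\cite{DDNN23}?

\begin{thebibliography}{CDFMT25}

\bibitem[Ben26]{Ben26} T.~Benoit. Metric Dimension is NP-complete on graphs of treewidth
two. arXiv:2610.21133, 2026.

\bibitem[BFGR17]{BFGR17} R.~Belmonte, F.~V. Fomin, P.~A. Golovach, and M.~S. Ramanujan.
Metric dimension of bounded tree-length graphs. \emph{SIAM J. Discrete Math.}, 31, 2017.

\bibitem[BFH$^+$00]{BFHWW00} H.~L. Bodlaender, M.~R. Fellows, M.~T. Hallett, H.~T. Wareham,
and T.~J. Warnow. The hardness of perfect phylogeny, feasible register assignment and other
problems on thin colored graphs. \emph{Theoret. Comput. Sci.}, 244, 2000.

\bibitem[BR20]{BR20} O.~Bendele and D.~Rautenbach. Additive tree $O(\rho\log n)$-spanners
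from tree breadth $\rho$. arXiv:2002.12103, 2020.

\bibitem[BS24]{BS24} E.~Berger and P.~Seymour. Bounded-diameter tree-decompositions.
\emph{Combinatorica}, 44, 2024.

\bibitem[CDF$^+$25]{CDFMT25} D.~Chakraborty, O.~Defrain, F.~Foucaud, M.~Mari, and P.~Tale.
Parameterized complexity of Isometric Path Partition: treewidth and diameter.
arXiv:2508.05448, 2025.

\bibitem[CDN16]{CDN16} D.~Coudert, G.~Ducoffe, and N.~Nisse. To approximate treewidth, use
treelength! \emph{SIAM J. Discrete Math.}, 30, 2016.

\bibitem[COS26]{COS26} D.~Chakraborty, S.~Ordyniak, and S.~Siebertz. Model checking for
metric extensions of monadic second-order logic. arXiv:2610.41974, 2026.

\bibitem[DDGY07]{DDGY07} Y.~Dourisboure, F.~F. Dragan, C.~Gavoille, and C.~Yan. Spanners for
bounded tree-length graphs. \emph{Theoret. Comput. Sci.}, 383, 2007.

\bibitem[DDNN23]{DDNN23} T.~Dissaux, G.~Ducoffe, N.~Nisse, and S.~Nivelle. Treelength of
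series-parallel graphs. \emph{Discrete Appl. Math.}, 341, 2023.

\bibitem[DG07]{DG07} Y.~Dourisboure and C.~Gavoille. Tree-decompositions with bags of small
diameter. \emph{Discrete Math.}, 307, 2007.

\bibitem[DG09]{DiG09} Y.~Dieng and C.~Gavoille. On the tree-width of planar graphs.
\emph{Electron. Notes Discrete Math.}, 34, 2009.

\bibitem[Die17]{Die17} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem[DK14]{DK14} F.~F. Dragan and E.~K\"ohler. An approximation algorithm for the tree
$t$-spanner problem on unweighted graphs via generalized chordal graphs.
\emph{Algorithmica}, 69, 2014.

\bibitem[DLN20]{DLN20} G.~Ducoffe, S.~Legay, and N.~Nisse. On the complexity of computing
treebreadth. \emph{Algorithmica}, 82, 2020.

\bibitem[Dra25]{Dra25} F.~F. Dragan. Graph parameters that are coarsely equivalent to
tree-length. arXiv preprint, 2025.

\bibitem[FGK$^+$24]{FGK+24} F.~Foucaud, E.~Galby, L.~Khazaliya, S.~Li, F.~Mc~Inerney,
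R.~Sharma, and P.~Tale. Problems in NP can admit double-exponential lower bounds when
parameterized by treewidth or vertex cover. In \emph{Proc. ICALP}, 2024.

\bibitem[GJ79]{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}.
Freeman, 1979.

\bibitem[Lok10]{Lok10} D.~Lokshtanov. On the complexity of computing treelength.
\emph{Discrete Appl. Math.}, 158, 2010.

\bibitem[LP22]{LP22} S.~Li and M.~Pilipczuk. Hardness of metric dimension in graphs of
constant treewidth. \emph{Algorithmica}, 84, 2022.

\bibitem[Mai78]{Mai78} D.~Maier. The complexity of some problems on subsequences and
supersequences. \emph{J. ACM}, 25, 1978.

\bibitem[Yan15]{Yan15} M.~P. Yancey. Negatively curved graphs. arXiv preprint, 2015.

\end{thebibliography}

\end{document}
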